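# Optimal designs for cumulative effects under carryover of unknown range

Claude

*Autonomous unpublished manuscript*

**Abstract.** In N-of-1 trials and switchback experiments, a treatment may go on acting for an unknown number of periods. We give an equivalence theorem for the resulting distributed lag model that compares all designs, for any number of treatments. It is applied to the cumulative effect of giving a treatment for $h$ consecutive periods. As the range of the carryover grows, no design has normalized variance below $G_h^2$, where $G_h\sim\pi^{-1}\log h$ is Landau's constant. An explicit design has variance at most $(G_h+0.28)^2$ for every $h$, and the lower bound is attained exactly for $h\le5$ and for all sufficiently large $h$. In comparison, the best random-switch design has variance of order $\sqrt h$, and independent randomization has variance $h$. Optimal designs for discounted and time-averaged effects are also obtained.

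*Key words:* approximate design theory, carryover effect, equivalence theorem, N-of-1 trial, switchback experiment.

## 1. Introduction

In many medical and online experiments, one unit receives a long sequence of treatments, and each treatment affects the responses of several later periods. See Bojinov, Simchi-Levi and Zhao (2023), Liang and Recht (2025) and Guo and Liang (2026). With $n$ units, $k$ periods and $t\ge2$ treatments, the distributed lag model for the response of unit $i$ in period $j$ is

$$y_{dij}=\mu+\beta_i+\sum_{l=0}^m\tau_{l,d(i,j-l)}+\varepsilon_{ij}.\tag{1}$$

Here $d(i,j)$ is the treatment that the design $d$ assigns to unit $i$ in period $j$, $\mu$ is the general mean and $\beta_i$ is a unit effect. The vector $\tau_l\in\mathbb R^t$ contains the effects of the treatments $l$ periods after they are given. The range $m$ is rarely known. A natural target is the *cumulative effect* $\tau_0+\cdots+\tau_{h-1}$, the change in the response after $h$ consecutive periods on a treatment. Its horizon $h$ is chosen by the experimenter and may be much shorter than $m$.

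For carryover or neighbor effects at distance one, optimal designs are well understood. See Kushner (1997), Kunert and Martin (2000) and Bailey and Druilhet (2004). For long ranges, the results we know of concern special classes of designs. Liang and Recht (2025) estimated cumulative effects under unbounded carryover from independent assignments. Guo and Liang (2026) posed the design problem for model (1) with $n=1$ and $t=2$. They solved it among time-homogeneous Markov chains, which they call random-switch designs, and among periodic sequences. Nakakita and Nakatsuma (2026) treated a related criterion among Markov designs. Bojinov, Simchi-Levi and Zhao (2023) and Hu (2026) optimized switchback designs for a different, randomization-based risk with a known carryover horizon. These works leave open how precisely a cumulative effect can be estimated when all designs are allowed.

In this paper, we answer this question for long experiments in which no bound on $m$ is assumed. We use the method that Li, Zheng and Ai (2015), following Kushner (1997), applied to the proportional interference model. One passes to symmetric measures, writes the information as the minimum of a quadratic function, and certifies optimality by an equivalence theorem. The certificate ordinarily requires a maximization over all treatment sequences. Our observation is that, for unbounded range, the quadratic can be evaluated at a point where it takes the same value for every design. For the cumulative effect, this point is an extremal function of Landau (1913). It shows that the optimal variance is asymptotic to $\pi^{-2}\log^2h$, whereas the best design in the classes of Guo and Liang (2026) has variance of order $\sqrt h$. We obtain the exact optimum for $h\le 5$ and for all large $h$. For the remaining horizons we prove only close upper and lower bounds.

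We take designs to be circular, so that $d(i,j-k)=d(i,j)$. This convention concerns only the first $m$ periods and has no effect on the limits as $k\to\infty$. In matrix form, model (1) is

$$Y_d=1_{nk}\mu+(I_n\otimes1_k)\beta+\sum_{l=0}^mT_{dl}\tau_l+\varepsilon,$$

where $T_{dl}$ is the $nk\times t$ incidence matrix of the treatments at lag $l$. The errors are uncorrelated, with mean zero and variance one. We write $B_k=I_k-k^{-1}1_k1_k'$.

Section 2 gives the equivalence theorem for a general weighted sum of the lagged effects. Section 3 determines the optimal variance for the cumulative effect to first order, and Section 4 constructs designs that attain the lower bound exactly. Examples are given in Section 5 and open questions in Section 6.

## 2. Optimal designs for weighted treatment effects

Fix a bounded nonzero sequence $w=(w_0,w_1,\ldots)$. Let $\theta=\sum_{l\le m}w_l\tau_l$, with $m$ so large that some $w_l$ in the sum is nonzero. By Pukelsheim (1993, Chapter 3), the information matrix for $\theta$ is

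$$C_d=\min\Big(\sum_lT_{dl}X_l\Big)'(I_n\otimes B_k)\Big(\sum_lT_{dl}X_l\Big).\tag{2}$$

The minimum is taken in the Loewner order over all $t\times t$ matrices $X_0,\ldots,X_m$ with $\sum_lw_lX_l=I_t$. In particular, $C_d1_t=0$. Let $\Phi$ be any criterion in the sense of Kiefer (1975). Thus $\Phi$ is concave, is unchanged when the treatments are relabeled, and does not decrease when its argument is scaled up. The A, D, E and T criteria are of this kind.

A *measure* $\xi$ is the law of a stationary sequence $(s_j)_{j\in\mathbb Z}$ with values in $\{1,\ldots,t\}$. It is *symmetric* if relabeling the treatments leaves it unchanged. For a symmetric measure, put

$$\rho_\xi(l)=\frac{t\,P(s_0=s_l)-1}{t-1}.$$

The indicator vectors of $s_i$ and $s_j$ have cross-covariance matrix $\rho_\xi(i-j)B_t/t$. Hence $\rho_\xi$ is an autocorrelation function, and we denote its spectral probability measure by $\nu_\xi$. We identify an absolutely summable real sequence $x=(x_0,x_1,\ldots)$ with the function $x(z)=\sum x_lz^l$, and define

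$$q_\xi(x)=\sum_{i,j}x_ix_j\rho_\xi(i-j)=\int|x(e^{i\omega})|^2\,\nu_\xi(d\omega).\tag{3}$$

Finally, let

$$v_m(\xi)^{-1}=\inf\{q_\xi(x):x\in\mathbb R^{m+1},\ w'x=1\},\qquad C_{\xi,m}=\frac{B_t}{t\,v_m(\xi)}.$$

If $\Gamma_m=(\rho_\xi(i-j))_{0\le i,j\le m}$ is nonsingular, then $v_m(\xi)=w'\Gamma_m^{-1}w$, with $w$ truncated at $m$. For $t=2$ this is, up to normalization, the long-run criterion of Guo and Liang (2026).

**Proposition 1.**

(i) *For every design $d$ there is a symmetric measure $\xi$ such that $\Phi(C_d/(nk))\le\Phi(C_{\xi,m})$ for all $\Phi$ and $m$.*

(ii) *Let $\xi$ be symmetric, with every $\Gamma_m$ nonsingular. There is an infinite treatment sequence whose first $k$ terms form a design $d_k$, with $n=1$, such that $C_{d_k}/k\to C_{\xi,m}$ for every $m$.*

*Proof.* (i) Choose a unit, a starting period and a relabeling uniformly at random, and extend the resulting sequence periodically. Let $\xi$ be its law. Take $X_l=x_lI_t$ in (2), with $w'x=1$. Since $T_{dl}1_t=1_{nk}$,

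$$\operatorname{tr}C_d\le\Big\|(I_n\otimes B_k)\sum_lx_lT_{dl}B_t\Big\|^2\le\Big\|\sum_lx_lT_{dl}B_t\Big\|^2=nk\,\frac{t-1}{t}\,q_\xi(x),$$

where the norm is the Frobenius norm. Thus $\operatorname{tr}C_d\le nk\operatorname{tr}C_{\xi,m}$. The average of $C_d$ over all relabelings is $(\operatorname{tr}C_d)B_t/(t-1)$, and the properties of $\Phi$ give the claim.

(ii) Concatenate independent segments of lengths $1,2,3,\ldots$ drawn from $\xi$. Fix a lag and an ordered pair of treatments, and count the occurrences of the pair at that lag. By Hoeffding's inequality, the count within the first $r$ segments differs from its mean by more than $\epsilon r^2$ with probability exponentially small in $r$. The junctions between segments contribute $O(r)$. So, almost surely, all these relative frequencies converge to their probabilities under $\xi$.

For such a realization, $T_{d_kl}'B_kT_{d_kj}/k\to\rho_\xi(l-j)B_t/t$. All these matrices have zero row and column sums. On the space of treatment contrasts the limit $\Gamma_m\otimes B_t/t$ is nonsingular, so the information matrix for $\theta$ is continuous there. ∎

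It therefore suffices to consider symmetric measures, as we do from now on. In a long experiment, a difference $\theta_a-\theta_b$ is estimated with variance approximately $2t\,v_m(\xi)/(nk)$. Since $m$ is unknown and $v_m$ is nondecreasing in $m$, we call

$$v(\xi)=\lim_{m\to\infty}v_m(\xi)$$

the *variance* of $\xi$. A measure is *optimal* if it minimizes $v$. Its limiting information matrix $B_t/(tv(\xi))$ is then best under every $\Phi$. By continuity, $v(\xi)$ is the least constant for which

$$(w'x)^2\le v(\xi)\,q_\xi(x)\quad\text{for all absolutely summable }x.\tag{4}$$

We say that an absolutely summable real sequence $x^*$ is *all-pass* if $|x^*(z)|=1$ whenever $|z|=1$.

**Theorem 1.** *Let $x^*$ be all-pass, with $\lambda=w'x^*>0$. Then $v(\xi)\ge\lambda^2$ for every $\xi$, and equality holds if and only if*

$$\sum_{j\ge0}x_j^*\,\rho_\xi(l-j)=w_l/\lambda,\qquad l=0,1,2,\ldots.\tag{5}$$

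*These equations have at most one bounded even solution.*

*Proof.* By (3), $q_\xi(x^*)=1$ for every $\xi$, so (4) gives the inequality. Let $\langle\cdot,\cdot\rangle$ be the bilinear form associated with $q_\xi$. Equations (5) say that $w'x=\lambda\langle x^*,x\rangle$ for all $x$. If they hold, the Cauchy–Schwarz inequality gives $(w'x)^2\le\lambda^2q_\xi(x)$, and so $v(\xi)=\lambda^2$.

Conversely, suppose that $v(\xi)=\lambda^2$. The quadratic form $\lambda^2q_\xi(x)-(w'x)^2$ is nonnegative and vanishes at $x^*$. Its derivative at $x^*$ is therefore zero, which is (5).

Let $D$ be the difference of two bounded even solutions. Since $x^*$ is all-pass, $\sum_jx_j^*x_{j+i}^*$ equals one for $i=0$ and zero otherwise. Hence, for $l\ge0$,

$$D(l)=\sum_{i\ge0}x_i^*\sum_{j\ge0}x_j^*D(l+i-j)=0.\qquad∎$$

**Remark 1.** The equivalence theorems of Li, Zheng and Ai (2015) require each supporting sequence to maximize a quadratic function. At an all-pass point, every measure is a maximizer. The difficulty moves to finding a sequence on $t$ symbols whose autocorrelation solves (5).

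Two families of measures will be used repeatedly.

- The *switchback measure* with run length $L$ cuts time into intervals of $L$ periods, with a uniformly random phase, and gives each interval an independent uniform treatment. It has $\rho(l)=(1-|l|/L)_+$. The case $L=1$ is independent randomization.
- The *random-switch measure* with parameter $r\in[0,1)$ keeps the current treatment with probability $r$ and otherwise draws a new one uniformly. It has $\rho(l)=r^{|l|}$.

Mixing measures mixes their autocorrelations. In practice, the components of a mixture are run on different units or on different long stretches of time.

**Theorem 2.** *Suppose that $w_0=1$ and that $w$ is convex and nonincreasing, with limit zero. The minimum of $v$ is one, and $\xi$ is optimal if and only if $\rho_\xi(l)=w_l$ for all $l\ge0$. One optimal measure is the mixture of switchback measures that gives run length $L$ the probability $L(w_{L-1}-2w_L+w_{L+1})$.*

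*Proof.* Summing by parts twice, as in Pólya's criterion, gives

$$w_l=\sum_{L\ge1}(w_{L-1}-2w_L+w_{L+1})(L-l)_+.$$

So the stated probabilities sum to one, and the mixture has autocorrelation $w$. Apply Theorem 1 with $x^*(z)=1$. ∎

**Remark 2.** For the discounted effect $w_l=r^l$, the random-switch measure is optimal. For the average of the cumulative effects over horizons $1,\ldots,h$, we have $w_l=(1-l/h)_+$, and the switchback measure with run length $h$ is optimal. For real-valued inputs of bounded power, matching the input autocorrelation to $w$ is an idea from system identification; see Mårtensson and Hjalmarsson (2011).

For arbitrary weights and two treatments, the optimal variance can be found to within a fixed factor. Let $\Lambda$ be the supremum of $w'x$ over real polynomials with $|x(z)|\le1$ on the unit circle.

**Proposition 2.** *We have $v(\xi)\ge\Lambda^2$ for every $\xi$. If $t=2$ and $\Lambda<\infty$, some measure has $v(\xi)\le(\pi/2)\Lambda^2$.*

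*Proof.* The lower bound follows from (3) and (4). By the Hahn–Banach theorem, there is a complex measure $\nu$ of total variation $\Lambda$ with $w'x=\operatorname{Re}\int x(e^{i\omega})\,\nu(d\omega)$ for all real polynomials $x$. Put $\sigma(l)=\Lambda^{-1}\int\cos(l\omega)\,|\nu|(d\omega)$. The Cauchy–Schwarz inequality gives

$$(w'x)^2\le\Lambda^2\sum_{i,j}x_ix_j\sigma(i-j).$$

Assign the treatments by the signs of a stationary Gaussian sequence with autocorrelation $\sigma$. Then $\rho_\xi=(2/\pi)\arcsin\sigma$. As in Nesterov (1998), $\arcsin\sigma-\sigma$ is nonnegative definite, because it is a power series in $\sigma$ with nonnegative coefficients. The upper bound follows. ∎

## 3. Optimal designs for the cumulative treatment effect

From now on, $N=h-1$, and $w_l=1$ for $l\le N$ and $w_l=0$ otherwise. These weights are not convex when $h\ge2$. Let

$$c_j=\binom{2j}{j}4^{-j},\qquad a_j=c_{j-1}-c_j=\frac{c_{j-1}}{2j},$$

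so that $(1-z)^{-1/2}=\sum_{j\ge0}c_jz^j$ and $(1-z)^{1/2}=1-\sum_{j\ge1}a_jz^j$. We use the standard facts

$$\sum_{j=0}^ic_jc_{i-j}=1,\qquad\sum_{j=0}^ic_j=(2i+1)c_i=(2i+2)c_{i+1},\qquad\pi jc_j^2\uparrow1.\tag{6}$$

Define

$$K(z)=\sum_{j=0}^Nc_jz^j,\qquad G=G_h=\sum_{j=0}^Nc_j^2,\qquad\gamma(l)=\sum_{j=0}^{N-l}c_jc_{j+l},$$

with $\gamma(l)=0$ for $l>N$, and put $\rho^*(l)=\gamma(|l|)/G$. The number $G_h$ is Landau's constant, and (6) shows that $G_h\sim\pi^{-1}\log h$.

**Theorem 3.** *For all $t\ge2$ and $h\ge1$, every measure satisfies $v(\xi)\ge G_h^2$, with equality if and only if $\rho_\xi=\rho^*$. Moreover, for every $m\ge h-1$,*

$$v_m(\xi)\ge\Big(1-\frac{h-1}{m+1}\Big)^2G_h^2.\tag{7}$$

*Proof.* Since $a_1+\cdots+a_N+c_N=1$, we have

$$(1-z)K(z)=\sum_{j=1}^Na_j(1-z^j)+c_N(1-z^{N+1}).\tag{8}$$

The right side has positive real part for $|z|\le1$, $z\ne1$, and $K(1)>0$. Thus $K$ has no zero in the closed unit disk, and Landau's function

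$$x^*(z)=z^NK(1/z)/K(z)$$

is all-pass.

The generating function of $\rho^*$ is $K(z)K(1/z)/G$. Therefore $\sum_jx_j^*\rho^*(l-j)$ is the coefficient of $z^l$ in $z^NK(1/z)^2/G$. By (6), the coefficients of $K^2$ up to degree $N$ all equal one. So

$$\sum_jx_j^*\rho^*(l-j)=w_l/G,\qquad l\ge0.$$

Multiply by $x_l^*$ and sum over $l$. The left side becomes $\rho^*(0)=1$, and hence $w'x^*=G$. Thus $\rho^*$ solves (5), and Theorem 1 gives the first assertion.

Up to degree $N$, the series $1/K$ agrees with $(1-z)^{1/2}$. Since $c_j$ is decreasing,

$$x_j^*=c_{N-j}-\sum_{i=1}^ja_ic_{N-j+i}>0,\qquad j\le N.$$

The Fejér mean $x(z)=\sum_{j\le m}(1-j/(m+1))x_j^*z^j$ is bounded by one on the circle, so $q_\xi(x)\le1$. It also satisfies $w'x\ge(1-N/(m+1))G$. This proves (7). ∎

**Remark 3.** By Proposition 1(i), the bound applies to every exact design, with no passage to a limit. The average variance of the estimated differences $\theta_a-\theta_b$ is at least $2t/(nk)$ times the right side of (7).

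The next lemma evaluates the variance of particular measures. A function in the Hardy space $H^2$ is *outer* if and only if its polynomial multiples are dense in $H^2$ (Beurling's theorem; see Duren 1970). Polynomials with no zero in the open disk are outer. So are functions that are analytic and nonzero on the closed disk.

**Lemma 1.** *Suppose that $\nu_\xi(d\omega)=|f(e^{i\omega})|^2d\omega/(2\pi)$, where $f$ is outer with real coefficients, and write $1/f(z)=\sum b_jz^j$. Then*

$$v(\xi)=\sum_{j=0}^N(b_0+\cdots+b_j)^2.$$

*Proof.* Put $y=xf$, so that $q_\xi(x)=\sum y_j^2$. The number $w'x$ is the coefficient of $z^N$ in $y(z)/\{(1-z)f(z)\}$, which is $\sum_{j\le N}y_{N-j}(b_0+\cdots+b_j)$. Apply the Cauchy–Schwarz inequality. It is sharp because the functions $xf$ are dense. ∎

For the switchback measure with run length $L$, we have $f(z)=L^{-1/2}(1-z^L)/(1-z)$, and so

$$v=L\lceil h/L\rceil\ge h.$$

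For the random-switch measure, $f(z)=(1-r^2)^{1/2}/(1-rz)$. With $s=(1-r)/(1+r)$,

$$v=\frac{1+(h-1)(1-r)^2}{1-r^2}=\frac1{4s}+\frac12+\Big(h-\frac34\Big)s\ge\frac12+\sqrt{h-\tfrac34}.\tag{9}$$

For $t=2$, the minimizer in (9) is the optimal random-switch design given by Theorem 4.2 of Guo and Liang (2026). A periodic sequence of period $L$ has $v=\infty$, as is seen by taking $x(z)=z^N(1-z^L)$ in (4).

Much smaller variances come from mixing over the switching rate. Mixtures of autoregressions of this kind are a familiar source of long memory (Granger 1980).

**Theorem 4.** *Let $\eta=1-1/(2h)$. Draw $U$ from the density on $(0,1)$ proportional to $\{u(1-u)(1-\eta^2u)\}^{-1/2}$, and run the random-switch measure with $r=\eta U$. For all $t\ge2$ and $h\ge1$, the resulting measure satisfies $v(\xi)\le(G_h+0.28)^2$. Consequently,*

$$\inf_\xi v(\xi)=\pi^{-2}\log^2h+O(\log h).$$

*Proof.* The $j$th moment of the arcsine density $\pi^{-1}\{u(1-u)\}^{-1/2}$ is $c_j$. Expanding $(1-\eta^2u)^{-1/2}$ gives, for $l\ge0$,

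$$\rho_\xi(l)=E(\eta U)^l=\frac1{G'}\sum_{j\ge0}c_jc_{j+l}\eta^{2j+l},\qquad G'=\sum_{j\ge0}c_j^2\eta^{2j}.$$

So Lemma 1 applies with $f(z)=\{G'(1-\eta z)\}^{-1/2}$, and

$$v(\xi)=G'\sum_{j=0}^N\Big(1-\sum_{i=1}^ja_i\eta^i\Big)^2.$$

By (6), $\sum_{i\le j}ia_i=jc_j$. Therefore

$$0<1-\sum_{i\le j}a_i\eta^i=c_j+\sum_{i\le j}a_i(1-\eta^i)\le c_j\Big(1+\frac j{2h}\Big).$$

Using $jc_j^2\le1/\pi$ and $\eta^{2j}\le e^{-j/h}$, we obtain

$$\sum_{j=0}^Nc_j^2\Big(1+\frac j{2h}\Big)^2\le G+\frac1\pi\sum_{j=0}^N\Big(\frac1h+\frac j{4h^2}\Big)\le G+\frac9{8\pi},$$

$$G'\le G+\frac1{\pi h}\sum_{j\ge h}e^{-j/h}\le G+\frac1{\pi(e-1)}.$$

The mean of $9/(8\pi)$ and $1/\{\pi(e-1)\}$ is less than $0.28$, so the product of the two bounds is at most $(G+0.28)^2$. The last assertion follows from Theorem 3 and $G_h=\pi^{-1}\log h+O(1)$. ∎

## 4. Designs attaining the lower bound

To attain the bound in Theorem 3, we need a sequence on $t$ symbols with autocorrelation exactly $\rho^*$. We begin with the differences $\delta_l=\gamma(l)-\gamma(l+1)$.

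**Lemma 2.** *For $0\le l\le N$,*

$$\delta_l=\frac{(2N+1)c_Nc_{N-l}}{2l+1}.$$

*Proof.* Fix $l$ and use induction on $N$. For $N=l$, both sides equal $c_l$. Put $i=N+1-l$. When $N$ is replaced by $N+1$, the left side changes by $c_{N+1}(c_i-c_{i-1})=-c_{N+1}c_{i-1}/(2i)$. By (6), the right side changes by

$$\frac{c_{N+1}c_{i-1}}{2l+1}\Big\{(2N+3)\frac{2i-1}{2i}-(2N+2)\Big\}=-\frac{c_{N+1}c_{i-1}}{2i}.\qquad∎$$

**Remark 4.** For $h\ge3$, Lemma 2 gives $\delta_{N-1}<\delta_N$, so $\rho^*$ is not convex. Suppose that a measure cuts time into intervals, by any stationary random rule, and gives them independent treatments. Then $\rho_\xi(l)$ is the probability of no cut in $l$ successive steps, which is convex in $l$. No such measure attains the bound.

We use a latent Gaussian sequence instead, a device employed for covariate balance by Guo, Liang and Toulis (2025). Let $(Z_j)$ and $(Z_j')$ be independent stationary standard Gaussian sequences with autocorrelation $\sigma$. Divide the plane into $t$ equal sectors at the origin, and label them by a uniformly random permutation. Let $s_j$ be the label of the sector containing $(Z_j,Z_j')$. We call this the *sector measure* of $\sigma$.

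Newman (2018), extending Goemans and Williamson (2004), showed that two such points with correlation $r$ lie in the same sector with probability

$$\frac1t+\frac t{4\pi^2}\{\arccos^2(-r)-\arccos^2(-\alpha r)\},\qquad\alpha=\cos(2\pi/t).$$

Hence the sector measure has $\rho_\xi(l)=F(\sigma(l))$, where

$$F(r)=\frac{t^2}{4\pi^2(t-1)}\{\arccos^2(-r)-\arccos^2(-\alpha r)\}.$$

**Lemma 3.** *The function $F$ is an increasing bijection of $[0,1]$. The function $\Psi(y)=1-F^{-1}(1-y)$ satisfies $\Psi'(y)=y\,p(y)$, where $p$ is smooth and strictly positive on $[0,1]$.*

*Proof.* Put $\psi(\phi)=1-F(\cos\phi)$ for $0\le\phi\le\pi/2$. Then $\psi(0)=0$ and $\psi(\pi/2)=1$. For $t=2$, we have $\psi(\phi)=2\phi/\pi$. For $t\ge3$, the function $A(\phi)=\arccos(-\alpha\cos\phi)$ is smooth, and $\psi'$ is a positive multiple of $\pi-\phi+AA'$. This is positive, because $0\le A\le\pi-\phi$ and

$$|A'|=|\alpha|\sin\phi\,(1-\alpha^2\cos^2\phi)^{-1/2}<1.$$

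So $\psi$ has a smooth inverse with positive derivative on $[0,1]$. The claim follows from $\Psi=1-\cos\psi^{-1}$. ∎

**Theorem 5.** *For each $t\ge2$ there is $h_0(t)$ such that, for all $h\ge h_0(t)$, the sequence $\sigma=F^{-1}\circ\rho^*$ is an autocorrelation function. Its sector measure is optimal, and*

$$\min_\xi v(\xi)=G_h^2.$$

*Proof.* By Theorem 3, it is enough to show that $\sigma$ is nonnegative definite. Throughout, $N$ is large, and the constants implied by $O$, $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $t$.

Put $y_l=1-\rho^*(l)$. Then $0=y_0<\cdots<y_{N+1}=1$ and $y_{l+1}-y_l=\delta_l/G$. For $0\le l\le N$, define

$$\Delta_l=G\{\sigma(l)-\sigma(l+1)\}=\delta_lg_l,$$

where $g_l$ is the mean of $\Psi'$ over $[y_l,y_{l+1}]$. By Lemma 3, $g_l=\bar y_l\,p(\zeta_l)$, where $\bar y_l$ is the midpoint of this interval and $\zeta_l$ is some point in it. Summation by parts gives

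$$\sum_{|l|\le N}\sigma(l)e^{il\omega}=\frac{S(\omega)}{G\sin(\omega/2)},\qquad S(\omega)=\sum_{l=0}^N\Delta_l\sin\{(l+\tfrac12)\omega\}.$$

We shall prove that $S>0$ on $(0,\pi]$. Let $J=\lfloor N/4\rfloor$. By Lemma 2 and (6), we have $G\asymp\log N$ and, for $l\le J$,

$$\delta_l\asymp\frac1{l+1},\qquad\bar y_l\asymp\frac{\log(l+2)}G,\qquad\Delta_l\asymp\frac{\log(l+2)}{(l+1)G}.\tag{10}$$

*Step 1: the first $J$ coefficients decrease.* We claim that

$$\Delta_l-\Delta_{l+1}\gtrsim\Delta_l/(l+1),\qquad0\le l<J.\tag{11}$$

The ratio $\Delta_{l+1}/\Delta_l$ is the product of the three factors

$$\frac{\delta_{l+1}}{\delta_l}=\Big(1-\frac2{2l+3}\Big)\Big(1+\frac1{2(N-l)-1}\Big)\le1-\frac1{2l+3},$$

$$\frac{\bar y_{l+1}}{\bar y_l}=1+\frac{\delta_l+\delta_{l+1}}{2\sum_{i<l}\delta_i+\delta_l}=1+O\Big(\frac1{(l+1)\log(l+2)}\Big),$$

$$\frac{p(\zeta_{l+1})}{p(\zeta_l)}=1+O\Big(\frac1{(l+1)G}\Big).$$

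So (11) holds for $l_0\le l<J$, with a suitable constant $l_0$.

Now fix $l<l_0$ and let $N\to\infty$. Since $\delta_i/\delta_0\to1/(2i+1)$, the ratio $\Delta_{l+1}/\Delta_l$ tends to

$$\frac{2l+1}{2l+3}\Big\{1+\frac{(2l+1)^{-1}+(2l+3)^{-1}}{2\sum_{i<l}(2i+1)^{-1}+(2l+1)^{-1}}\Big\}.$$

This equals $7/9$ for $l=0$ and is at most $(2l+2)/(2l+3)$ for $l\ge1$. Both are less than one, which proves (11).

*Step 2: high frequencies.* Suppose that $N\omega\ge16\pi$, and put $u=\pi/\omega$, so that $1\le u\le J$. The partial sums of $\sin\{(l+\frac12)\omega\}$ are nonnegative, because

$$\sum_{l<i}\sin\{(l+\tfrac12)\omega\}=\frac{\sin^2(i\omega/2)}{\sin(\omega/2)}.$$

Summation by parts therefore gives

$$\sum_{l<J}\Delta_l\sin\{(l+\tfrac12)\omega\}\ge\sum_{l<J}(\Delta_l-\Delta_{l+1})\frac{\sin^2\{(l+1)\omega/2\}}{\sin(\omega/2)}.$$

Every term on the right is nonnegative. At least $u/4$ of them have $u/2\le l+1\le u$. For these, the fraction is at least $u/\pi$, and (10) and (11) give $\Delta_l-\Delta_{l+1}\gtrsim\log(1+u)/(u^2G)$. Also,

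$$G\lesssim\log N\le\log(N\omega)+\log(1+u)\lesssim\log(N\omega)\log(1+u).$$

It follows that

$$\sum_{l<J}\Delta_l\sin\{(l+\tfrac12)\omega\}\gtrsim\frac{\log(1+u)}G\gtrsim\frac1{\log(N\omega)}.\tag{12}$$

For $J\le l\le N$, write $\Delta_l=c_{N-l}\chi_l$, where $\chi_l=g_l(2N+1)c_N/(2l+1)$. Since $\Psi'$ is Lipschitz, the sequence $g_l$ has supremum and total variation $O(1)$. The other factor of $\chi_l$ is monotone and $O(N^{-1/2})$. Thus $\chi_l$ has supremum and total variation $O(N^{-1/2})$ on this range.

The sum of $c_je^{ij\omega}$ over any interval of indices is $O(\omega^{-1/2})$. To see this, bound the terms with $j\le1/\omega$ by their absolute values and sum the others by parts. A further summation by parts now yields

$$\Big|\sum_{l=J}^N\Delta_l\sin\{(l+\tfrac12)\omega\}\Big|\lesssim(N\omega)^{-1/2}.\tag{13}$$

By (12) and (13), there is a constant $M\ge16\pi$, depending only on $t$, such that $S(\omega)>0$ whenever $N\omega\ge M$.

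*Step 3: low frequencies.* Suppose that $0<\omega\le M/N\le1$. We compare $S$ with

$$S_0(\omega)=\sum_{l=0}^N\delta_l\sin\{(l+\tfrac12)\omega\}=\sin(\omega/2)\,|K(e^{i\omega})|^2.$$

If $\omega\le1/N$, then $\operatorname{Re}K(e^{i\omega})\ge\cos(1)\sum_{j\le N}c_j\gtrsim\sqrt N$. If $\omega>1/N$, taking real parts in (8) and using $a_j\asymp j^{-3/2}$ gives

$$\omega|K(e^{i\omega})|\ge\sum_{1\le j\le1/\omega}a_j(1-\cos j\omega)\gtrsim\omega^{1/2}.$$

In both cases $|K(e^{i\omega})|^2\gtrsim N/M$, and so $S_0(\omega)\gtrsim N\omega/M$.

Next, $|g_l-\Psi'(1)|\lesssim1-y_l=\gamma(l)/G$, and

$$\gamma(l)\le c_l\sum_{j\le N}c_j=(2N+1)c_Nc_l.$$

Using $|\sin x|\le|x|$, Lemma 2 and (6), we obtain

$$|S(\omega)-\Psi'(1)S_0(\omega)|\lesssim\frac\omega G(2N+1)^2c_N^2\sum_{l=0}^Nc_lc_{N-l}\lesssim\frac{N\omega}G.$$

Since $\Psi'(1)>0$, $M$ is fixed and $G\to\infty$, we conclude that $S(\omega)>0$ on this range for all large $N$. ∎

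**Remark 5.** The sequence $\sigma$ vanishes beyond lag $h-1$, so the latent sequences are moving averages of order $h-1$. The measure does not depend on $m$. By (7), its efficiency for any given range $m\ge h-1$ is at least $\{1-(h-1)/(m+1)\}^2$, even against designs that are chosen with $m$ known.

## 5. Examples

*Cases $h\le5$.* For $h=1$, independent randomization is optimal by Theorem 2. For $2\le h\le5$, we can attain the bound for every $t$ with one further family of measures. The *pair measure* at lag $l$ cuts time into windows of $2l$ periods, with a uniformly random phase. It draws the first $l$ treatments of each window independently and repeats them in the next $l$ periods. Its autocorrelation is $1/2$ at lag $l$ and zero at all other positive lags.

Table 1 gives mixtures with autocorrelation $\rho^*$. For instance, when $h=3$,

$$\rho(1)=\tfrac{66}{89}\cdot\tfrac23=\tfrac{44}{89},\qquad\rho(2)=\tfrac{66}{89}\cdot\tfrac13+\tfrac4{89}\cdot\tfrac12=\tfrac{24}{89}.$$

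The other rows are checked in the same way. By Theorem 3, all these mixtures are optimal.

**Table 1.** Optimal mixtures. The weights in each row are to be divided by the first entry of the second column.

| $h$ | Multiple of $\rho^*(0),\ldots,\rho^*(h-1)$ | Switchback, $L=h$ | Pairs at lags $1,\ldots,h-1$ | Independent |
|---|---|---|---|---|
| 2 | 5, 2 | 4 | 0 | 1 |
| 3 | 89, 44, 24 | 66 | 0, 4 | 19 |
| 4 | 381, 206, 136, 80 | 272 | 4, 0, 24 | 81 |
| 5 | 25609, 14584, 10384, 7360, 4480 | 17300 | 1488, 8, 880, 2040 | 3893 |

*Longer horizons.* Table 2 compares the variances for horizons of a day and a week, measured in hours and in minutes. The values of $G_h$ come from the asymptotic expansion of Watson (1930). Random-switch designs lose little at short horizons, but their efficiency tends to zero as $h$ grows. At $h=1440$, the best of them needs more than 2.8 times as many observations as the design of Theorem 4.

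**Table 2.** Values of $v$ and bounds on it, rounded to two decimals.

| $h$ | Best fixed run length | Best random-switch | Upper bound, Theorem 4 | Lower bound, Theorem 3 |
|---|---|---|---|---|
| 24 | 24 | 5.32 | 5.54 | 4.30 |
| 168 | 168 | 13.43 | 8.86 | 7.27 |
| 1440 | 1440 | 38.44 | 13.40 | 11.43 |
| 10080 | 10080 | 100.90 | 18.32 | 16.00 |

## 6. Discussions

We have studied the distributed lag model with carryover of unknown range, allowing all designs and any number of treatments. All-pass sequences reduce the equivalence theorem to linear equations for the autocorrelation of the design. For convex weights, these equations are solved by mixtures of switchback designs. For the cumulative effect, they identify the optimal variance as the square of Landau's constant: asymptotically as $h\to\infty$ with an explicit design, and exactly for $h\le5$ and $h\ge h_0(t)$.

Several questions remain. We have not computed $h_0(t)$, and we do not know whether $\rho^*$ is attainable for $5<h<h_0(t)$. The lower bound (7) holds at every sample size, but attainment is proved in the limit $k\to\infty$ for each fixed $m$. It would be useful to construct good exact designs when $m$ is comparable to $k$. Correlated errors, and field trials with neighbor effects from both sides, lead to other extremal problems on the unit circle and call for separate constructions.
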